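\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\kk}{\mathbf k}
\newcommand{\sym}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\title[Skolem's conjecture with integer exponents]{Skolem's conjecture with integer exponents for a family of three-term equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Skolem's conjecture predicts that an exponential Diophantine equation without solutions already has no solutions modulo some integer. B\'erczes, Hajdu and Tijdeman proved this for $x^n-by_1^{k_1}\cdots y_\ell^{k_\ell}=\pm1$ with non-negative exponents, using moduli divisible by high powers of the bases. We prove the conjecture for these equations with arbitrary integer exponents and moduli coprime to the bases. The bases may be rational, and the modulus can be taken squarefree and coprime to any given number. More generally, we treat every three-term equation over $\Q$ in which the quotient of two of the terms lies in a group of rank at most one. The earlier theorem is obtained as a corollary.
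\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Skolem \cite{sk} asserts that the unsolvability of a purely exponential Diophantine equation can always be detected by a congruence. In the form studied by Schinzel \cite{sc1,sc2} and by Bartolome, Bilu and Luca \cite{bbl}, the exponents run through all integers, so the moduli have to be coprime to the bases. Schinzel \cite{sc1} settled the equation $\alpha_1^{k_1}\cdots\alpha_\ell^{k_\ell}=\beta$ over number fields. The paper \cite{bbl} deals with $\lambda_1\alpha_1^k+\dots+\lambda_\ell\alpha_\ell^k=0$ when the $\alpha_i$ generate a group of rank one. Thackeray \cite{th} used power residue symbols to treat some recurrences of order two and three. For a geometric counterpart of the conjecture see Harari and Voloch \cite{hv}.

In a second form of the conjecture, studied by Bert\'ok and Hajdu \cite{bh}, the exponents are non-negative and the modulus may have factors in common with the bases. In this setting Hajdu and Tijdeman \cite{ht} treated $x^n-y^k=1$ with $x$ or $y$ prime. B\'erczes, Hajdu and Tijdeman \cite{bht} then showed that for fixed integers $b,x,y_1,\dots,y_\ell$ the equation
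\begin{equation}\label{old}
x^n-by_1^{k_1}\cdots y_\ell^{k_\ell}=\pm1
\end{equation}
has the same non-negative solutions as a suitable congruence. Hajdu, Luca and Tijdeman \cite{hlt} went on to equations of the type $x^n+by^n=\pm z^n$, and Le and Miyazaki \cite{lm} to a family with four terms. The proof in \cite{bht} depends on reducing \eqref{old} modulo large powers of $y_1\cdots y_\ell$. This step is not available in the first form of the conjecture.

In this paper we prove the first form of the conjecture for \eqref{old}, with rational bases and with a squarefree modulus that avoids any prescribed finite set of primes. Our theorem covers all three-term equations over $\Q$ in which the quotient of two terms is confined to a group of rank at most one. The third term is unrestricted, so the bases may generate a group of any rank. We also recover and extend the theorem of \cite{bht}.

The main tool is the power reciprocity law. Jacobi symbols of the numbers $(x^n-1)/(x-1)$, and of Lehmer numbers, were computed by the Euclidean algorithm and applied to Diophantine equations by Terjanian \cite{te} and Rotkiewicz \cite{ro}. We run the same algorithm with symbols whose order is a power of a prime dividing $x$. The formal rules behind this are familiar from the work of Bass, Milnor and Serre \cite{bms} on Mennicke symbols, and from that of Busuioc \cite{bu} and of Sharifi and Venkatesh \cite{sv} on Steinberg symbols. The point here is that the resulting symbol modulo $1-\zeta x^L$, with $\zeta$ a root of unity, is a non-constant step function of the real number $\mu/L$, where $\mu$ is a modular inverse of $n$.

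\section{The theorem and its proof}

Let $a_i$ and $x_{ij}$ $(1\le i\le3,\ 1\le j\le\ell)$ be non-zero rational numbers. For $\kk=(k_1,\dots,k_\ell)$ put
$$
T_i(\kk)=a_ix_{i1}^{k_1}\cdots x_{i\ell}^{k_\ell}\qquad(i=1,2,3).
$$

\begin{theorem}\label{thm}
Suppose that the numbers $a_1/a_2,\ x_{11}/x_{21},\dots,x_{1\ell}/x_{2\ell}$ generate a multiplicative group of rank at most one. Let $A$ and $B$ be positive integers. Then there is a squarefree modulus $m$, coprime to $A$ and to the numerators and denominators of the $a_i$ and $x_{ij}$, such that every solution $\kk\in\Z^\ell$ of
\begin{equation}\label{cong}
T_1(\kk)+T_2(\kk)+T_3(\kk)\equiv0\pmod m
\end{equation}
is congruent modulo $B$ to a solution in $\Z^\ell$ of
\begin{equation}\label{eq}
T_1(\kk)+T_2(\kk)+T_3(\kk)=0.
\end{equation}
In particular, if \eqref{eq} is not solvable, then neither is \eqref{cong}.
\end{theorem}

Taking $x^n$ and $\mp z^n$ as the first two terms gives the following. For $z=1$ it concerns \eqref{old}.

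\begin{corollary}\label{cor1}
Let $b,x,y_1,\dots,y_\ell,z$ be non-zero rational numbers, and fix a sign. If
$$
x^n-by_1^{k_1}\cdots y_\ell^{k_\ell}=\pm z^n
$$
has no solution in integers $n,k_1,\dots,k_\ell$, then it has none modulo some squarefree $m$, whose prime factors can be chosen outside any given finite set.
\end{corollary}

The next statement contains the theorem of \cite{bht}, apart from the elementary case $bxy_1\cdots y_\ell=0$.

\begin{corollary}\label{cor2}
In the situation of Theorem \ref{thm}, suppose that the $a_i$ and $x_{ij}$ are integers, and that no prime divides all three numbers $a_ix_{i1}\cdots x_{i\ell}$. Then for some positive integer $m$, the solutions of \eqref{cong} and of \eqref{eq} in non-negative integers coincide.
\end{corollary}

\noindent{\bf Remark 1.} If $m$ is coprime to the bases, then the solutions of \eqref{cong} form a periodic subset of $\Z^\ell$. So in Theorem \ref{thm} we cannot ask for equality of the two sets of solutions. The theorem says that they have the same image modulo any prescribed $B$.

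\vskip.2cm

\noindent{\bf Remark 2.} For fixed bases, the theorem applies to the equations $x^n-y^k=1$, $(x^n-1)/(x-1)=y^k$ and $x^n+by^n=\pm z^n$, with no coprimality condition.

\vskip.2cm

\noindent{\bf Remark 3.} We shall pass to a limit of solutions of congruences, so that $n$ becomes a profinite integer. For this reason we get no explicit bound for $m$. The argument of \cite{bht} forces $n$ to have large divisors, and then $x^n-1$ has too many prime factors. We use the second half of this idea at the end of the proof of Proposition \ref{prop}. It leaves uncountably many candidates: the invertible $n$ for $x^n-1$, and the $n$ divisible by every power of $2$ for $x^n+1$. These are dealt with in Lemmas \ref{unit} and \ref{zero}.

\vskip.2cm

\noindent{\bf Remark 4.} Skolem's conjecture predicts that the rank condition in Theorem \ref{thm} can be dropped. We do not prove this, not even for $ax^n-by^k=1$ with $a$ and $x$ multiplicatively independent. Our method rests on the fact that the numbers $1\pm\xi$, with $\xi$ a root of unity, are units away from $2$ and the order of $\xi$, unless they vanish. The numbers $1-a\xi$ do not have this property.

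\vskip.2cm

We now prepare the proof. Write $\Zh=\prod_p\Z_p$ for the compact ring of profinite integers, and $n_p$ for the component of $n\in\Zh$ at $p$. If $x$ is a $p$-adic unit, then $x^n\in\Z_p^*$ is defined by continuity. For a finite set $S$ of primes, an $S$-unit is a non-zero rational number which is a unit at every $p\notin S$.

Let $x\ne0,\pm1$ be rational, $\varepsilon=\pm1$ and $n\in\Zh$. We call $1-\varepsilon x^n$ a {\it pseudo-unit} if there is a finite set $S$ of primes such that $x$ is an $S$-unit and the following holds. For every positive integer $N$ there is an $S$-unit $y$ such that $(1-\varepsilon x^n)/y$ is a non-zero $N$-th power modulo every prime $p\notin S$. Clearly $S$ may be enlarged.

\begin{proposition}\label{prop}
If $1-\varepsilon x^n$ is a pseudo-unit, then $n\in\Z$.
\end{proposition}

We recall what we need about residue symbols. Let $3\le N\le Q$ be powers of a prime $q$, let $\xi$ be a primitive $Q$-th root of unity, and put $\zeta=\xi^{Q/N}$ and $K=\Q(\xi)$. Let $\q$ be the prime ideal of $K$ above $q$. We extend $\ord_q$ to the completion $K_\q$, keeping $\ord_qq=1$. We write $\p\mid P$ if the prime ideal $\p$ lies above a member of a set $P$ of primes. All Hilbert symbols $(\alpha,\beta)_\p$ and power residue symbols below are of order $N$. For (P1)--(P4) see \cite[Chapters II, IV, V and VI]{ne}.

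\vskip.1cm

(P1) The Hilbert symbol is bimultiplicative, and
$$
(\alpha,\beta)_\p(\beta,\alpha)_\p=(\alpha,-\alpha)_\p=(\alpha,1-\alpha)_\p=1.
$$
It equals $1$ if one argument is an $N$-th power in $K_\p$, and also if $\p\ne\q$ and both arguments are units at $\p$. For an automorphism $\sigma$ of $K$ we have $(\sigma\alpha,\sigma\beta)_{\sigma\p}=\sigma((\alpha,\beta)_\p)$.

\vskip.1cm

(P2) The element $1+\tau$ is an $N$-th power in $K_\p$ if $\p\ne\q$ and $\ord_\p\tau>0$, or if $\p=\q$ and $\ord_q\tau>\ord_qN+1/(q-1)$.

\vskip.1cm

(P3) Let $P$ be a finite set of primes containing $q$. Suppose that at each $\p\nmid P$ at least one of $\alpha,\beta\in K^*$ is a unit. Let $\sym{\alpha}{\beta}_P$ be the product of $\sym{\alpha}{\p}^{\ord_\p\beta}$ over the $\p\nmid P$ with $\ord_\p\beta\neq0$. Since $K$ is totally complex, Hilbert's product formula gives
$$
\sym{\alpha}{\beta}_P=\sym{\beta}{\alpha}_P\ \prod_{\p\mid P}(\alpha,\beta)_\p.
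$$

(P4) If $\alpha\in\Q(\zeta)$, then $(\alpha,\beta)_\q$ equals the Hilbert symbol of $\alpha$ and $\mathrm{N}_{K/\Q(\zeta)}\beta$ at the prime of $\Q(\zeta)$ above $q$.

\vskip.1cm

(P5) (Artin and Hasse \cite{ah}; see also \cite[Introduction]{iw}.) If $q$ is odd and $\alpha\in K_\q$ satisfies $\ord_q(\alpha-1)>0$, then
$$
(\alpha,1-\xi)_\q=\zeta^{c},\qquad c=\frac1Q\Tr\Big(\frac{\xi}{1-\xi}\log\alpha\Big)\in\Z_q,
$$
where $\Tr$ is the trace from $K_\q$ to $\Q_q$.

\vskip.2cm

For $\nu\in\Zh$ and a positive integer $L$, let $\nu/L\in\R/\Z$ be the class of $w/L$, where $w$ is any integer congruent to $\nu$ modulo $L$. The proof of our first lemma uses closed sets invariant under multiplication, in the spirit of Furstenberg \cite{fu}.

\begin{lemma}\label{dense}
Let $\nu\in\Zh\setminus\Z$ and $M\ge1$. Then the points $\nu/L$ with $M\mid L$ are dense in $\R/\Z$.
\end{lemma}

\begin{proof}
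Let $C_M$ be the closure of this set of points, and let $C$ be the intersection of all the $C_M$. For every positive integer $a$ we have $a\cdot(\nu/(aL))=\nu/L$. Hence $aC_{aM}\subseteq C_M$, and so $aC\subseteq C$.

Suppose that $C\ne\R/\Z$. Then there is an arc which contains no positive multiple of any point of $C$. So $C$ consists of rational points with bounded denominators, and $DC\subseteq\{0\}$ for some integer $D\ge1$. As $C_{M'}\subseteq C_M$ for $M\mid M'$, compactness gives an $M$ such that $D\theta$ is at distance less than $1/3$ from $0$ for all $\theta\in C_M$.

Let $M\mid L$. Taking $\theta=\nu/(DL)$, we find an integer $w_L\equiv\nu\pmod L$ with $|w_L|<L/3$. The difference $w_{2L}-w_L$ is divisible by $L$ and smaller than $L$ in absolute value, so it is zero. Thus $w_L=w_{2^jL}\equiv\nu\pmod{2^j}$ for all $j$, that is, $w_L=\nu_2$. Therefore $w_L$ does not depend on $L$, and $\nu=w_L\in\Z$, a contradiction.
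\end{proof}

\begin{lemma}\label{unit}
If $n$ is invertible in $\Zh$ and $1-x^n$ is a pseudo-unit, then $n=\pm1$.
\end{lemma}

\begin{proof}
Replacing $(x,n)$ by $(1/x,-n)$ if necessary, we find a prime $q$ with $e=\ord_qx>0$. Choose $\kappa\in\{5,7\}$ with $\kappa\ne q$, and take $Q=N=q^{\kappa e}$, so that $K=\Q(\zeta)$. Let $S$ and $y$ be as in the definition of a pseudo-unit, for this $N$. Let $P\subseteq S$ be the set of primes $p$ with $\ord_px\ne0$.

\vskip.1cm

{\it Step 1: a symbol which is constant.} Put $M=N\prod_{p\in S}(p-1)$, and let $L$ be a positive multiple of $M$. For $\p\mid S$, property (P2) shows that up to an $N$-th power in $K_\p$ the number $1-\zeta x^L$ equals $1$, $1-\zeta$ or $-\zeta$, according as $\ord_\p x$ is positive, zero or negative. In the second case $1-\zeta x^L\equiv1-\zeta$ is a unit at $\p$.

Hence a prime ideal $\p\nmid P$ dividing $1-\zeta x^L$ lies above some $p\notin S$, and $x^{NL}\equiv1\pmod p$. Choosing a positive integer $n'\equiv n\pmod{NL}$, we get from the hypothesis and (P3) that
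$$
R(L):=\sym{1-x^{n'}}{1-\zeta x^L}_P=\sym{y}{1-\zeta x^L}_S=\prod_{\p\mid S}(y,1-\zeta x^L)_\p.
$$
So $R(L)$ has the same value for all positive multiples $L$ of $M$.

\vskip.1cm

{\it Step 2: the Euclidean algorithm.} Let $W$ be the set of numbers $u=\rho x^a$ with $\rho^N=1$ and $a\ge1$, and write $\deg u=a$. Call a pair $(u,v)\in W^2$ {\it good} if the root of unity $u^{\deg v}v^{-\deg u}$ is different from $1$. Then no $\p\nmid P$ divides both $1-u$ and $1-v$, and we may put
$$
J(u,v)=\sym{1-u}{1-v}_P.
$$
The pairs $(uv,v)$ and $(u,uv)$ give the same root of unity as $(u,v)$, so they are good too. We claim that
\begin{equation}\label{rec}
J(uv,v)=J(u,v),\qquad J(u,uv)=J(u,v)\,\big(-u(1-v),1-uv\big)_\q.
\end{equation}

The first formula holds because $1-uv\equiv1-u$ modulo $1-v$. Similarly $1-uv\equiv1-v$ modulo $1-u$, so two applications of (P3) give
$$
\frac{J(u,uv)}{J(u,v)}=\prod_{\p\mid P}\Big(1-u,\frac{1-uv}{1-v}\Big)_\p.
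$$
Let $\p\ne\q$. By (P2), the factor at $\p$ is $1$ if $\ord_\p x>0$, and it is $(-u,u)_\p=1$ if $\ord_\p x<0$. To treat $\q$, put $\beta=u(1-v)/(1-uv)$. Then $1-\beta=(1-u)/(1-uv)$, whence $(1-u,\beta)_\q=(1-uv,\beta)_\q$. Since $(1-u,u)_\q=(1-uv,uv-1)_\q=1$, this can be rewritten as
\begin{equation}\label{stein}
\Big(1-u,\frac{1-uv}{1-v}\Big)_\q=\big(-u(1-v),1-uv\big)_\q,
\end{equation}
and \eqref{rec} follows.

By (P2), $1-uv$ is an $N$-th power in $K_\q$ if $\deg(uv)\ge\kappa+2$. In that case neither move in \eqref{rec} changes $J$. Every matrix in $SL_2(\Z)$ with non-negative entries is a product of copies of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. So for a good pair with $\deg(uv)\ge\kappa+2$ we obtain
\begin{equation}\label{inv}
J(u^\alpha v^\beta,u^\gamma v^\delta)=J(u,v)
\end{equation}
for all integers $\alpha,\beta,\gamma,\delta\ge0$ with $\alpha\delta-\beta\gamma=1$.

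\vskip.1cm

{\it Step 3: two different values of $J$.} Choose integers $r,s$ with
$$
2s-(\kappa-2)r=1,\qquad N\mid r+s.
$$
This is possible: $\kappa$ is odd, and replacing $(r,s)$ by $(r+2,s+\kappa-2)$ increases $r+s$ by $\kappa$, which is coprime to $N$. Note that $\kappa r\equiv-1\pmod N$. Let $\omega=\zeta^n$, a primitive $N$-th root of unity, and put
$$
u=\omega^rx^2,\qquad v=\omega^sx^{\kappa-2},\qquad w=uv=x^\kappa.
$$
The pair $(u,v)$ is good, as $u^{\kappa-2}v^{-2}=\omega^{-1}$. We show that
\begin{equation}\label{jump}
J(u,w)\ne J(w,v).
\end{equation}

Since $\deg(vw)\ge\kappa+2$, formula \eqref{stein} for the pair $(v,w)$ gives $(1-v,1-w)_\q=1$. So by \eqref{rec} the quotient of the two sides of \eqref{jump} is $(-u,1-w)_\q$. Its $\kappa$-th power is
$$
(-\omega^{-1}w^2,1-w)_\q=(-\omega^{-1},1-w)_\q=(\rho,1-w)_\q,
$$
where $\rho=\omega^{-1}$ if $q$ is odd and $\rho=-\omega^{-1}$ if $q=2$. In both cases $\rho$ is a primitive $N$-th root of unity. Take a positive integer $c\equiv1-w\pmod{q^2N}$. By (P2), (P3) and the definition of the power residue symbol,
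$$
(\rho,1-w)_\q=(\rho,c)_\q=\sym{\rho}{c}_{\{q\}}=\rho^{(c^{\varphi(N)}-1)/N}.
$$
As $\ord_q(c-1)=\kappa e\ge2$, we have $\ord_q(c^{\varphi(N)}-1)=2\kappa e-1$. So the last exponent is not divisible by $N$, which proves \eqref{jump}.

\vskip.1cm

{\it Step 4: both values are attained by $R$.} Suppose that $n\ne\pm1$. Then $n^{-1}\notin\Z$. Let $(u_0,v_0)=(\omega^{r_0}x^a,\omega^{s_0}x^b)$ be either of the pairs $(u,w)$ and $(w,v)$, where
$$
(r_0,a,s_0,b)=(r,2,r+s,\kappa)\quad\text{or}\quad(r+s,\kappa,s,\kappa-2).
$$
In both cases $as_0-br_0=1$ and $a+b\ge\kappa+2$. Lemma \ref{dense}, applied to $n^{-1}$ and $NM$, gives a positive multiple $L$ of $M$ and an integer $\mu\equiv n^{-1}\pmod{NL}$ with
$$
\frac{r_0}{Na}<\frac{\mu}{NL}<\frac{s_0}{Nb}.
$$
The integers $\gamma=s_0L-b\mu$ and $\delta=a\mu-r_0L$ are positive, and
$$
a\gamma+b\delta=L,\qquad r_0\gamma+s_0\delta=\mu.
$$
Hence $u_0^\gamma v_0^\delta=\omega^\mu x^L=\zeta x^L$. Also $\gcd(\gamma,\delta)=1$, because $\gcd(L,\mu)=1$. Choose integers $\alpha,\beta\ge0$ with $\alpha\delta-\beta\gamma=1$.

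Put $t=x^{n'}$, with $n'$ as in Step 1. Modulo any $\p\nmid P$ dividing $1-\zeta x^L$ we have $x\equiv t^\mu$ and $\omega\equiv t^{-L}$. So $u_0\equiv t^\delta$, $v_0\equiv t^{-\gamma}$ and $u_0^\alpha v_0^\beta\equiv t$. Now \eqref{inv} yields
$$
R(L)=J(u_0^\alpha v_0^\beta,u_0^\gamma v_0^\delta)=J(u_0,v_0).
$$
Thus $R$ takes both values in \eqref{jump}, contrary to Step 1.
\end{proof}

\begin{lemma}\label{zero}
If $n_2=0$ and $1+x^n$ is a pseudo-unit, then $n=0$.
\end{lemma}

\begin{proof}
Suppose that $n\ne0$, and let $q$ be the least prime with $n_q\ne0$. Then $q$ is odd, and we may assume that $q\in S$. Call a positive integer {\it smooth} if all its prime factors are less than $q$. Every smooth number divides $n$.

We replace $(x,n)$ by $(x^d,n/d)$, where $d=\pm2^j(q-1)q^{\ord_qn_q}$ with $j$ large and a suitable sign. After this $q\nmid n$, the order of $x$ modulo $p$ is odd for each $p\in S$ with $\ord_px=0$, and we are in one of the cases
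$$
\text{(I)}\quad e:=\ord_qx>0,\qquad\qquad\text{(II)}\quad e:=\ord_q(x-1)>0.
$$
Put $N=q^e$, and let $y$ be the corresponding $S$-unit. Fix a power $D>1$ of $2$ which is congruent to $1$ modulo $N$ and modulo the odd orders just mentioned. Let $H$ be a power of $q$ larger than $N$, $D$ and all primes in $S$. We take
$$
h=H^3,\qquad Q=qh.
$$
For a smooth number $g$ put $z=x^g$, choose a positive integer $t\equiv n/g\pmod Q$, and set
$$
\eta=1+\xi^{-t}=\frac{1-\xi^{-2t}}{1-\xi^{-t}},\qquad E(g)=(1-\xi z,\eta)_\q.
$$
Since $q\nmid2t$, the number $\eta$ is a unit of $\Z[\xi]$.

\vskip.1cm

{\it Step 1: we show that}
\begin{equation}\label{per}
E(gD)=E(g)\quad\text{for every smooth }g.
\end{equation}
If $\p\nmid S$ divides $1-\xi z$, then $z\equiv\xi^{-1}$ and $1+x^n\equiv\eta$ modulo $\p$. So $\eta/y$ is an $N$-th power modulo $\p$, and (P3) gives
$$
E(g)=(y,1-\xi z)_\q^{-1}\prod_{p\in S\setminus\{q\}}\ \prod_{\p\mid p}(\eta/y,1-\xi z)_\p.
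$$
We check that neither the first factor nor any of the inner products changes when $g$ is replaced by $gD$.

By (P4), the first factor depends only on the class of $1-\zeta z^{Q/N}$ modulo $N$-th powers in $\Q_q(\zeta)$. Modulo $q^{e+2}$ the number $z^{Q/N}$ is $0$ in case (I) and $1$ in case (II). By (P2), the class is therefore that of $1$ or of $1-\zeta$ respectively, whatever $g$ is.

Now let $p\in S\setminus\{q\}$ and $\p\mid p$. If $\ord_px>0$, then the factor at $\p$ is $1$. If $\ord_px=0$, then $1-\xi z$ is a unit at $\p$, because $\xi$ has order $Q>p$ modulo $\p$ while the order of $z$ divides $p-1$. The factor is then $(y,1-\xi z)_\p^{-1}$, and it is unchanged since $z^D\equiv z\pmod p$. If $\ord_px<0$, then the factor is
$$
(\eta/y,-\xi x^g)_\p=(\eta,x)_\p^{g}\,(y,-\xi)_\p^{-1}\,(y,x)_\p^{-g}.
$$
The automorphism $\xi\mapsto\xi^t$ shows that $\prod_{\p\mid p}(\eta,x)_\p=\prod_{\p\mid p}(1+\xi^{-1},x)_\p^t$. So the product over $\p\mid p$ depends only on $g$ and $t$ modulo $N$, and these are unchanged. This proves \eqref{per}.

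\vskip.1cm

{\it Step 2: an explicit formula.} Applying (P5) with the primitive roots of unity $\xi^{-2t}$ and $\xi^{-t}$, and using
$$
\frac{-2t}{\xi^{2t}-1}+\frac{t}{\xi^t-1}=\frac{t}{1+\xi^t},
$$
we find that $(\alpha,\eta)_\q$ is the power of $\zeta$ with exponent $tQ^{-1}\Tr\big((1+\xi^t)^{-1}\log\alpha\big)$.

The different of $K_\q/\Q_q$ has order $\ord_qQ-1/(q-1)$. Hence $Q^{-1}\Tr\beta\in N\Z_q$ whenever $\ord_q\beta\ge e+1/2$. Let $\alpha=1+\tau$ with $\ord_q\tau\ge e-1/6$. Then $\ord_q(\tau^j/j)\ge e+1/2$ for all $j\ge2$; for $j\ge3$ use $\ord_qj\le j/3$. So we may replace $\log\alpha$ by $\tau$. As $2/(1+\xi^t)=\sum_{a=0}^{Q-1}(-1)^a\xi^{at}$, we arrive at
\begin{equation}\label{expl}
(1+\tau,\eta)_\q=\zeta^c,\qquad c=\frac{t}{2Q}\sum_{a=0}^{Q-1}(-1)^a\Tr(\tau\xi^{at}).
\end{equation}
We shall also use that, modulo $Q$, the integer $\Tr(\xi^j)$ is $-h$ if $h\mid j$ and $0$ otherwise.

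\vskip.1cm

{\it Step 3: case} (I). We have $E(D)=1$ by (P2). For $g=1$ we apply \eqref{expl} with $\tau=-\xi x$. The $a$ with $h\mid at+1$ are $a_0,a_0+h,\dots,a_0+(q-1)h$ for some $a_0$, and their signs $(-1)^a$ add up to $\pm1$. Therefore
$$
\sum_{a=0}^{Q-1}(-1)^a\Tr(\xi^{at+1})\equiv\pm h\pmod Q.
$$
This gives $\ord_qc=e-1$. So $E(1)\ne1$, contradicting \eqref{per}.

\vskip.1cm

{\it Step 4: case} (II). Here $\ord_q(z-1)=e$, and
$$
1-\xi z=(1-\xi)(1+\tau),\qquad\tau=(z-1)\frac{\xi}{\xi-1},\qquad\ord_q\tau=e-\frac1{\varphi(Q)}.
$$
By (P3) with $P=\{q\}$ we have $(1-\xi,\eta)_\q=1$, so $E(g)$ is given by \eqref{expl}. Pairing $\xi$ with $\xi^{-1}$ shows that $\Tr(\xi/(\xi-1))=h(q-1)/2$. Since $\xi^{j+1}/(\xi-1)=\xi/(\xi-1)+\xi+\dots+\xi^j$, we get
$$
\frac1h\Tr\frac{\xi^{j+1}}{\xi-1}\equiv\frac{q-1}2-\Big\lfloor\frac jh\Big\rfloor\pmod q\qquad(j\ge0).
$$
Put $F(t)=\sum_{a=0}^{h-1}(-1)^a\lfloor at/h\rfloor$. Writing $a=a_0+bh$ with $0\le a_0<h$ and $0\le b<q$, we see that
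$$
\sum_{a=0}^{Q-1}(-1)^a\Big(\frac{q-1}2-\Big\lfloor\frac{at}h\Big\rfloor\Big)=\frac{q-1}2(1-t)-F(t).
$$
Thus $c$ is the product of $t(z-1)/(2q)$ and an integer congruent to this number modulo $q$. We conclude that for $t\equiv1\pmod q$,
\begin{equation}\label{crit}
E(g)=1\quad\text{if and only if}\quad q\mid F(t).
\end{equation}

Clearly $F(1)=0$. Next take $t=H+1$. Then $h+1=tf$, where $f=H^2-H+1$ is odd. For $1\le b\le H$ we have $\lfloor at/h\rfloor\ge b$ exactly when $a\ge bf$. Hence
$$
F(H+1)=\sum_{b=1}^{H}\ \sum_{a=bf}^{h-1}(-1)^a=\frac{H-1}2,
$$
because the inner sum is $1$ for even $b$ and $0$ for odd $b$. So $q\nmid F(H+1)$.

It remains to realize these two values of $t$. The residues of the smooth numbers form a subgroup of $(\Z/Q\Z)^*$. It maps onto $(\Z/q\Z)^*$, and it contains $(q-1)^2$, which generates the kernel of this map. So there is a smooth $g\equiv n\pmod Q$, and for it we can take $t=1$. Further, $D\equiv1\pmod q$ and $1<D<H$, so the powers of $D$ represent every residue modulo $Q$ which is $1$ modulo $H$. Choose $j\ge0$ with $D^j(H+1)\equiv1\pmod Q$. For $gD^j$ we can take $t=H+1$. By \eqref{crit}, $E(g)=1$ and $E(gD^j)\ne1$. This contradicts \eqref{per} again.
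\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Changing $\varepsilon$ if necessary, we may assume that $x>0$. By Zsigmondy's theorem \cite{zs}, every integer $d>6$ is the order of $x$ modulo some prime. So every sufficiently large $d$ is the order of $x$ modulo a prime $p\notin S$. Recall that $1-\varepsilon x^n$ is non-zero modulo these primes.

If $\varepsilon=1$, it follows that no large integer divides $n$. Let $\varepsilon=-1$. If $n_2=0$, then $n=0$ by Lemma \ref{zero}. Otherwise put $j=\ord_2n_2$. If a large odd $d$ divided $n$, then we would have $x^n\equiv-1$ modulo a prime $p\notin S$ at which $x$ has order $2^{j+1}d$. So again no large integer divides $n$.

Let $d$ be the largest integer dividing $n$. Then $n'=n/d$ is invertible in $\Zh$. In particular it is odd, so $\varepsilon x^n=(\varepsilon x^d)^{n'}$. Lemma \ref{unit} gives $n'=\pm1$, and hence $n=\pm d$.
\end{proof}

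\begin{proof}[Proof of Theorem \ref{thm}]
By the rank condition, there is a positive rational $x\ne1$ such that $a_1/a_2$ and all the $x_{1j}/x_{2j}$ are, up to sign, powers of $x$. Let $S$ be a finite set of primes such that $2A$, $x$ and all the $a_i$ and $x_{ij}$ are $S$-units.

Consider first any $\kk\in\Zh^\ell$ which satisfies \eqref{cong} modulo every prime $p\notin S$. We can write $-T_1(\kk)/T_2(\kk)=\varepsilon x^n$ with $\varepsilon=\pm1$ and $n\in\Zh$. Then
$$
1-\varepsilon x^n\equiv-T_3(\kk)/T_2(\kk)\pmod p\qquad(p\notin S).
$$
So $1-\varepsilon x^n$ is a pseudo-unit: for $y$ take the value of $-T_3/T_2$ at an integer vector congruent to $\kk$ modulo $N$. By Proposition \ref{prop}, $n\in\Z$. Put
$$
c_1=-\varepsilon x^n,\qquad c_2=1,\qquad c_3=\varepsilon x^n-1.
$$
These rational numbers have sum $0$, and $T_i(\kk)/T_2(\kk)\equiv c_i\pmod p$ for all $p\notin S$. In particular they are $S$-units. So there are polynomials $f_{i,0}$ and $f_{i,p}$ of degree at most one, with integer coefficients, such that identically on $\Z^\ell$
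\begin{equation}\label{quot}
T_i/T_2=c_i\,(-1)^{f_{i,0}}\prod_{p\in S}p^{f_{i,p}}\qquad(i=1,2,3).
\end{equation}

At an integer vector congruent to $\kk$ modulo $N$, the value of $T_i/(c_iT_2)$ is an $N$-th power modulo all $p\notin S$. A rational number which is an $N$-th power modulo almost all primes is either an $N$-th power in $\Q$, or $8\mid N$ and it is $2^{N/2}$ times an $N$-th power \cite{ar}. Hence $N\mid2f_{i,p}(\kk)$ for every $N$. So $f_{i,p}(\kk)=0$, and then $(-1)^{f_{i,0}(\kk)}$ is $1$ modulo an odd prime. We have shown that
\begin{equation}\label{lin}
f_{i,p}(\kk)=0,\qquad f_{i,0}(\kk)\equiv0\pmod2\qquad(1\le i\le3,\ p\in S).
\end{equation}
The Smith normal form shows that the integer solutions of a linear system over $\Z$ are dense among its solutions over $\Zh$. So there is an integer vector congruent to $\kk$ modulo $2B$ which satisfies \eqref{lin}. By \eqref{quot} it is a solution of \eqref{eq}.

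Now let $m_j$ be the product of the first $j$ primes outside $S$. Suppose that no $m_j$ has the required property. Then for each $j$ there is a solution $\kk_j$ of \eqref{cong} modulo $m_j$ which is not congruent modulo $B$ to any solution of \eqref{eq}. A subsequence converges to some $\kk\in\Zh^\ell$. This $\kk$ satisfies \eqref{cong} modulo every $p\notin S$, and it is congruent modulo $B$ to one of the $\kk_j$. This contradicts the previous paragraph.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Suppose that there is no such $m$. Then for each $j$ there is a vector $\kk_j$ of non-negative integers at which $T_1+T_2+T_3$ is a non-zero multiple of $j!$. Passing to a subsequence, we may assume that $\kk_j$ tends to some $\kk\in\Zh^\ell$. Since the sums are unbounded, we may also assume that $\ord_pT_i(\kk_j)\to\infty$ for some index $i$ and some $p\in S$. The preceding proof applies to $\kk$. It gives non-zero $c_1,c_2,c_3$ with sum $0$ for which \eqref{quot} and \eqref{lin} hold.

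By hypothesis there is an index $i'\ne i$ with $p\nmid a_{i'}x_{i'1}\cdots x_{i'\ell}$. Let $i''$ be the third index. Then $R_j=T_{i''}(\kk_j)/T_{i'}(\kk_j)$ tends to $-1$ in $\Q_p$. On the other hand, by \eqref{quot} and \eqref{lin}, for large $j$ the number $R_j$ is $c_{i''}/c_{i'}$ times a product of powers of the primes in $S$, with exponents tending to $0$ in $\Zh$. The exponent of $p$ is eventually constant, because $\ord_pR_j=0$ for large $j$, and so it is eventually $0$. Hence $R_j$ tends to $c_{i''}/c_{i'}$ in $\Q_p$. It follows that $c_{i'}+c_{i''}=0$, that is, $c_i=0$. This is a contradiction.
\end{proof}

\end{document}
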